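\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\sS}{\mathtt{S}}
\newcommand{\sQ}{\mathtt{Q}}
\newcommand{\sR}{\mathtt{R}}
\newcommand{\sr}{\mathtt{r}}
\newcommand{\len}[1]{\mathbf{len}(#1)}
\newcommand{\ind}[1]{\mathbf{1}[#1]}

\title{A Short Proof of the $\Lambda$ Limit for\\ Communicating Logic Sentences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many bits must be exchanged before a receiver who can reason is able to
deduce a given sentence? Lastras et al.\ answered this question with an
entropy-like function $\Lambda$, and showed that the answer is the same whether
or not the sender knows what the receiver knows.

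This paper gives a short, self-contained proof of their theorem. One explicit
weight attached to the three sentences involved yields both bounds. The lower
bound is Kraft's inequality applied to a product of independent factors of mean
one. For the upper bound, the sender finds the first suitable entry of a shared
random list and tells the receiver roughly where it is. No hash function,
binomial estimate, mutual information or variational problem is needed. The
algorithm takes four turns instead of six, and its overhead is explicit.
\end{abstract}

\section{Introduction and summary of contributions}

Shannon's theory \cite{shannon} prices a message without asking what it means.
Bar-Hillel and Carnap \cite{carnap} soon proposed a way to bring meaning back:
identify a sentence with the set of possible worlds in which it holds. Deduction
then becomes inclusion of sets.

Lastras, Trager, Lenchner, Szpankowski, Wu, Squillante, Fagin and Gray
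\cite{source} turned this idea into a coding problem. Alice knows a sentence
$\sS$ and a query $\sQ$ that follows from it. Bob knows a sentence $\sR$ that
follows from $\sQ$. After they talk, Bob must hold a consequence of $\sS$ that is
strong enough to prove $\sQ$. If the three sentences hold, on average, in
fractions $p_s\le p_q\le p_r$ of the possible worlds, the main theorem of
\cite{source} puts the cost per world at $\Lambda(p_s,p_r-p_q)$ bits, where
\[
\Lambda(a,b)=a\log\frac{a+b}{a}+b\log\frac{a+b}{b},
\qquad \Lambda(a,0)=\Lambda(0,b)=0 .
\]
Up to a vanishing term this cost is achievable for every distribution, and it
cannot be improved when the worlds behave independently and identically.

\subsection{Our contributions}

We prove this theorem in full by a simpler argument. The hard case is the one in
which Alice does not know $\sR$, treated in \cite[Section 5.7]{source}.

The upper bound there uses a constant-weight codebook for each triple of set
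sizes, together with a family of hash functions whose rate is negotiated during
the conversation. Its analysis involves two failure events, a ratio of binomial
coefficients and the concavity of $\Lambda$. We use a single list of independent
random sets. Entries compatible with Bob's sentence are far apart in this list,
so Alice need only give a rounded position. The rounding saves just what Bob's
knowledge is worth, up to a logarithmic term. The resulting cost bound is linear
in the set sizes, so averaging it is immediate.

The lower bound in \cite{source} reduces a mutual information to a single letter
and then appeals to the solution of a variational problem. We replace these steps
by the observation that both rows of a $2\times3$ table have mean one. The same
computation covers any number of turns, whether or not Alice knows $\sR$.

\subsection{Relation to other treatments}

The theorem is due to \cite{source}, which contains the only proof of it known to
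us. The announcement \cite{announce} refers to \cite{source} for proofs. The same
group has a more recent manuscript \cite{recent}, whose full text we have not been
able to consult. From \cite{source} we keep three ideas: Bob discards candidates
that do not entail his sentence; a rare failure is repaired by sending Alice's set
in full; and Alice takes the first suitable entry of a biased random list. The
last of these is used in \cite[Section 5.3]{source} for a problem in which Bob has
no private knowledge.

Our other tools also have a history. Covering followed by binning is the method of
Wyner and Ziv \cite{wz}, and consecutive blocks of an independent codebook serve
as bins in \cite[Chapter 11]{egk}. The algorithm closest to ours is that of
Braverman and Rao \cite{br}, where one party picks the first entry of a shared list
lying in her set and the other searches the entries lying in his larger set. They
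identify the entry by separate hash functions, allow a small error, and pay a
square-root overhead. See \cite{la,pk} for related one-shot Wyner--Ziv schemes,
which also allow errors, and \cite{orlitsky,be} for the use of interaction to
remove errors in lossless coding. Encoding a list index with a power-law code
follows Li and El Gamal \cite{leg}.

The lower bound is an instance of the dual approach to rate-distortion theory
\cite{berger}. The logarithm of our weight is a conditional version of the tilted
information of Kostina and Verd\'u \cite{kv}, and Kontoyiannis \cite{kont}
combined such quantities with Kraft's inequality; see also Merhav \cite{merhav}.
What we add is the way these ideas fit together in the present problem. No result
of these works is assumed below.

\subsection{Outline of the remainder of the paper}

Section~\ref{sec:prelim} describes the model. Section~\ref{sec:summary} states the
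theorem and introduces the weight. Section~\ref{sec:proofs} proves the lower bound
and then the upper bound, and Section~\ref{sec:conclusion} concludes.

\section{Mathematical preliminaries}\label{sec:prelim}

\subsection{Logic Systems}

Following \cite{source}, a \emph{Logic System} consists of a logic with language
$\mathcal L$ and entailment relation $\vdash$, a finite nonempty set $\M$, and maps
$\kappa:\mathcal L\to\mathcal P(\M)$ and $\ell:\mathcal P(\M)\to\mathcal L$ such
that
\begin{equation}\label{eq:logic}
\kappa(\ell(T))=T,\qquad\qquad
\mathtt{s_1}\vdash\mathtt{s_2}\iff\kappa(\mathtt{s_1})\subseteq\kappa(\mathtt{s_2})
\end{equation}
for all $T\subseteq\M$ and all sentences $\mathtt{s_1},\mathtt{s_2}$. The set
$\kappa(\mathtt s)$ is the \emph{kernel} of $\mathtt s$. We write $n=|\M|$.

\subsection{Elementary information-theoretic facts and notation}

Logarithms are in base 2, $\len{t}$ is the length of a binary string $t$, and
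$\ind{\cdot}$ is an indicator. We use two textbook facts. Jensen's inequality says
that $E[\log X]\le\log E[X]$ for a positive random variable $X$. Kraft's inequality
and its converse \cite[Theorem 5.2.2]{ct} say that a finite or countable
prefix-free binary code with lengths $l_1,l_2,\dots$ exists if and only if
$\sum_k2^{-l_k}\le1$.

Since $\sum_{k\ge1}k^{-1-1/n}\le1+\int_1^\infty x^{-1-1/n}\,dx=n+1$, there is in
particular a prefix-free code for the positive integers in which $k$ has length
\begin{equation}\label{eq:code}
\bigl\lceil(1+1/n)\log k+\log(n+1)\bigr\rceil .
\end{equation}

\subsection{Communication setup}

Let $\sS,\sQ,\sR$ be discrete random sentences with $\sS\vdash\sQ$ and
$\sQ\vdash\sR$. Italic letters denote their kernels, and
\[
S\subseteq Q\subseteq R,\qquad E|S|=np_s,\qquad E|Q|=np_q,\qquad E|R|=np_r .
\]
Alice is given $\sS$ and $\sQ$, and possibly $\sR$. Bob is given $\sR$.

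They follow an \emph{algorithm} agreed on beforehand. In each turn, one of them
sends a word from a prefix-free set. The speaker, that set, and the decision to
stop are determined by their common context: the earlier messages, and also $\sR$
if Alice knows it. At the end Bob outputs a sentence $\hat\sS$, which must satisfy
$\sS\vdash\hat\sS$ and $\hat\sS\vdash\sQ$ on every admissible input. By
\eqref{eq:logic}, this is the same as producing a set $T$ with
\[
S\subseteq T\subseteq Q .
\]
We say that such a set \emph{fits}, and from now on we let Bob output sets.

The \emph{transcript} $\Pi$ is the concatenation of all messages in both
directions, and the \emph{normalized average cost} is $n^{-1}E[\len{\Pi}]$. Knowing
$\sR$, one can split a transcript into messages from left to right and recognize
its end. Hence:
\begin{itemize}
\item[$(\ast)$] For each value of $\sR$, the possible transcripts form a
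prefix-free set, and each transcript $t$ determines Bob's output $T_t$.
\end{itemize}

\section{Summary of the information-theoretic result}\label{sec:summary}

The following is Theorem 1 of \cite{source}, with its $O(n^{-1}\log n)$ term made
explicit.

\begin{thm}\label{thm:main}
Fix a Logic System and any distribution of $(\sS,\sQ,\sR)$ with $\sS\vdash\sQ$ and
$\sQ\vdash\sR$.
\begin{enumerate}
\item[(a)] There is a deterministic algorithm with at most four turns, in which
Alice does not use $\sR$, such that
\[
n^{-1}E[\len{\Pi}]\le\Lambda(p_s,p_r-p_q)+\frac{3\log(n+1)+6}{n}.
\]
If Alice knows $\sR$, a single message from her achieves the same bound.
\item[(b)] Suppose that the triples $(\ind{\mu\in S},\ind{\mu\in Q},\ind{\mu\in R})$,
$\mu\in\M$, are i.i.d., and that $\sR\to R\to(S,Q)$ is a Markov chain. Then every
algorithm, whether or not Alice knows $\sR$, satisfies
\[
n^{-1}E[\len{\Pi}]\ge\Lambda(p_s,p_r-p_q).
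\]
\end{enumerate}
\end{thm}

Write $a=p_s$, $b=p_r-p_q$ and $\Lambda=\Lambda(a,b)$. Until
Subsection~\ref{ss:rest} we assume $a,b>0$. Bob has to keep the elements of $S$ and
drop those of $R\setminus Q$. If he guessed, keeping each element of $R$
independently with probability
\[
\theta=\frac{a}{a+b},
\]
he would succeed with probability $1/W$, where
\begin{equation}\label{eq:W}
W=\theta^{-|S|}\,(1-\theta)^{-|R\setminus Q|}.
\end{equation}
This is our weight. By linearity of expectation,
\begin{equation}\label{eq:mean}
E[\log W]=na\log\frac1\theta+nb\log\frac1{1-\theta}=n\Lambda .
\end{equation}
Both halves of the proof compare the length of the transcript with $\log W$. Note
also that $\Lambda\le1$, because $\Lambda$ is $a+b\le 1$ times the binary entropy
of $\theta$.

\section{Formal proofs}\label{sec:proofs}

\subsection{The lower bound}\label{ss:lower}

The idea is that each possible output fits inputs of total weight one, so that
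Kraft's inequality can be summed over the transcripts.

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Condition on $\sR=\sr$, which fixes $R$. By the Markov assumption, $(S,Q)$ has the
same law as when we condition on $R$ alone. That conditions each of the i.i.d.\
triples on its own last coordinate. The elements of $R$ therefore fall
independently into $S$, $Q\setminus S$ and $R\setminus Q$, with probabilities
$p_s/p_r$, $(p_q-p_s)/p_r$ and $(p_r-p_q)/p_r$. With $c=(a+b)/p_r$, these
probabilities are $c\theta$, $1-c$ and $c(1-\theta)$.

For a fixed $T\subseteq R$, the variable $W\cdot\ind{S\subseteq T\subseteq Q}$ is a
product of independent factors, one for each $\mu\in R$:
\[
\begin{array}{c|ccc}
 & \mu\in S & \mu\in Q\setminus S & \mu\in R\setminus Q\\
\text{probability} & c\theta & 1-c & c(1-\theta)\\ \hline
\text{factor if }\mu\in T & 1/\theta & 1 & 0\\
\text{factor if }\mu\notin T & 0 & 1 & 1/(1-\theta)
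\end{array}
\]
In either row the factor has mean $c+(1-c)=1$, so
\begin{equation}\label{eq:one}
E\bigl[\,W\cdot\ind{S\subseteq T\subseteq Q}\bigm|\sR=\sr\,\bigr]=1 .
\end{equation}
If $\Pi=t$, then $S\subseteq T_t\subseteq Q\subseteq R$. Sum over the transcripts
$t$ that are possible with $\sr$, and use $(\ast)$, \eqref{eq:one} and Kraft's
inequality:
\begin{equation}\label{eq:kraft}
E\bigl[\,W\,2^{-\len{\Pi}}\bigm|\sR=\sr\,\bigr]
\le\sum_t2^{-\len{t}}\,E\bigl[\,W\cdot\ind{S\subseteq T_t\subseteq Q}\bigm|\sR=\sr\,\bigr]
=\sum_t2^{-\len{t}}\le1 .
\end{equation}
Averaging over $\sr$ gives $E[W2^{-\len{\Pi}}]\le1$. By Jensen's inequality,
$E[\log W-\len{\Pi}]\le0$, and so $E[\len{\Pi}]\ge n\Lambda$ by \eqref{eq:mean}.
\end{proof}

\subsection{The upper bound}\label{ss:upper}

Alice and Bob share a list of random sets. They cut it into blocks so short that a
block seldom holds a second subset of $R$, and Alice names the block containing the
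first set that fits.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Let $C_1,C_2,\dots$ be independent random subsets of $\M$, independent of the
input, each containing every element independently with probability $\theta$. For
a fixed input,
\begin{equation}\label{eq:probs}
\rho:=P(C_i\subseteq R)=(1-\theta)^{n-|R|},\qquad
\pi:=P(C_i\text{ fits})=\theta^{|S|}(1-\theta)^{n-|Q|}=\frac{\rho}{W}.
\end{equation}
The algorithm is as follows.
\begin{enumerate}
\item Bob sends $|R|$ in $\lceil\log(n+1)\rceil$ bits. Both now know $\rho$, and
they cut the list into consecutive blocks of length $B=\lceil1/(n\rho)\rceil$.
\item Alice finds the least $J$ such that $C_J$ fits. She sends its block number
$K=\lceil J/B\rceil$, using the code \eqref{eq:code}.
\item Bob sends one bit saying whether exactly one index $i$ in block $K$ has
$C_i\subseteq R$. If so, he outputs that $C_i$ and they stop.
\item Otherwise Alice sends $S$ in $n$ bits, and Bob outputs $S$.
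\end{enumerate}
Since $C_J\subseteq Q\subseteq R$, a unique index in step 3 must be $J$. The output
therefore always fits. We now fix the input and average over the list.

\medskip\noindent\emph{The block number is small.}
The index $J$ is geometric with mean $1/\pi=W/\rho$, and
$K\le1+J/B\le1+n\rho J$. Hence $E[K]\le1+nW\le(n+1)W$, and by Jensen's inequality
\begin{equation}\label{eq:K}
E[\log K]\le\log W+\log(n+1).
\end{equation}

\noindent\emph{Step 4 is rare.}
Condition on $J=j$, which fixes the block. An entry after position $j$ keeps its
original law, so it lies inside $R$ with probability $\rho$. An entry before
position $j$ is conditioned only on not fitting. Every set that fits lies inside
$R$, so such an entry lies inside $R$ with probability $(\rho-\pi)/(1-\pi)\le\rho$.
A union bound over the other $B-1$ entries of the block gives
\begin{equation}\label{eq:fail}
P(\text{step 4 is reached})\le(B-1)\rho\le1/n .
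\end{equation}

\noindent\emph{The total.}
Now average over the input as well. By \eqref{eq:mean} and \eqref{eq:K},
$E[\log K]\le n\Lambda+\log(n+1)$, which is at most $2n$. By \eqref{eq:code}, the
expected length of step 2 is then at most
\[
(1+1/n)E[\log K]+\log(n+1)+1\le n\Lambda+2\log(n+1)+3 .
\]
Step 1 takes at most $\log(n+1)+1$ bits, step 3 takes one bit, and step 4 takes at
most one bit on average by \eqref{eq:fail}. The sum is at most
$n\Lambda+3\log(n+1)+6$.

With probability one the list contains every subset of $\M$, and then the algorithm
is defined and correct on every admissible input. Some list of this kind costs no
more than the average. Fixing it makes the algorithm deterministic.

If Alice knows $\sR$, she can compute the whole transcript herself and send it as
one message. By $(\ast)$, this is a prefix-free code for each value of $\sR$.
\end{proof}

\subsection{The boundary cases}\label{ss:rest}

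Suppose $a=0$ or $b=0$. Then $\Lambda=0$ and part (b) is trivial. For part (a), note
that $S=\emptyset$ almost surely or $Q=R$ almost surely. Bob sends $|R|$. Alice uses
two bits to answer that $S=\emptyset$, that $|Q|=|R|$, or that neither holds, and in
the last case she appends $S$. Bob outputs $\emptyset$, $R$ or $S$, respectively.
The last case has probability zero, so the average cost is
$\lceil\log(n+1)\rceil+2$ bits. The single-message version is obtained as before.
This completes the proof of Theorem~\ref{thm:main}.

\begin{remark}
The lower bound uses nothing about the algorithm except $(\ast)$ and correctness.
It extends to error-free randomized algorithms by conditioning on their coins.
Moreover, \eqref{eq:kraft} and Markov's inequality give
$P(\len{\Pi}\le\log W-x)\le2^{-x}$ for every $x>0$, under the hypotheses of
part (b).
\end{remark}

\section{Concluding remarks}\label{sec:conclusion}

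The proof gives $\Lambda$ a direct meaning: $n\Lambda$ is the expected logarithm of
the mean number of random guesses Bob would need to hit a set that fits. It also
explains why Alice does not need to know Bob's sentence. Searching among all subsets
of $\M$, and not only those of $R$, multiplies her mean index by $1/\rho$. It spreads
Bob's candidates apart by the same factor, and rounding the index cancels the two.

Taking $Q=S$, $R=\M$, or both recovers the $\Lambda$ bounds for the scenarios that
\cite{source} calls partial ignorance, no need to know, less is more, and full
ignorance. As in \cite{source}, the optimal code is obtained by random selection, and
we make no claim that it is computationally efficient.

\begin{thebibliography}{99}

\bibitem{be}
M.~Bakshi and M.~Effros.
\newblock On zero-error source coding with feedback.
\newblock arXiv:1001.2547, 2010.

\bibitem{carnap}
Y.~Bar-Hillel and R.~Carnap.
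\newblock Semantic information.
\newblock {\em British Journal for the Philosophy of Science}, 4:147--157, 1953.

\bibitem{berger}
T.~Berger.
\newblock {\em Rate Distortion Theory: A Mathematical Basis for Data Compression}.
\newblock Prentice-Hall, 1971.

\bibitem{br}
M.~Braverman and A.~Rao.
\newblock Information equals amortized communication.
\newblock arXiv:1106.3595, 2011.

\bibitem{ct}
T.~M. Cover and J.~A. Thomas.
\newblock {\em Elements of Information Theory}.
\newblock Wiley, second edition, 2006.

\bibitem{egk}
A.~El~Gamal and Y.-H. Kim.
\newblock {\em Network Information Theory}.
\newblock Cambridge University Press, 2011.

\bibitem{kont}
I.~Kontoyiannis.
\newblock Pointwise redundancy in lossy data compression and universal lossy data
compression.
\newblock {\em IEEE Transactions on Information Theory}, 46(1):136--152, 2000.

\bibitem{kv}
V.~Kostina and S.~Verd\'u.
\newblock Fixed-length lossy compression in the finite blocklength regime.
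\newblock {\em IEEE Transactions on Information Theory}, 58(6):3309--3338, 2012.

\bibitem{source}
L.~A. Lastras, B.~Trager, J.~Lenchner, W.~Szpankowski, C.~W. Wu, M.~S. Squillante,
R.~Fagin, and A.~Gray.
\newblock Towards a unification of logic and information theory.
\newblock arXiv:2301.10414, first posted 2023.

\bibitem{announce}
L.~A. Lastras, B.~M. Trager, J.~Lenchner, W.~Szpankowski, C.~W. Wu,
M.~S. Squillante, and A.~Gray.
\newblock Breaking through the classical Shannon entropy limit: A new frontier
through logical semantics.
\newblock arXiv:2501.00612, 2025.

\bibitem{recent}
L.~A. Lastras, J.~Lenchner, B.~M. Trager, W.~Szpankowski, M.~S. Squillante,
C.~W. Wu, R.~Fagin, and A.~Gray.
\newblock New fundamental limits incorporating logical reasoning into Shannon's
information theory.
\newblock Manuscript, July 2026.
\newblock \url{https://www.cs.purdue.edu/homes/spa/papers/pnas26.pdf}.

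\bibitem{la}
C.~T. Li and V.~Anantharam.
\newblock A unified framework for one-shot achievability via the Poisson matching
lemma.
\newblock arXiv:1812.03616, 2018.

\bibitem{leg}
C.~T. Li and A.~El~Gamal.
\newblock Strong functional representation lemma and applications to coding
theorems.
\newblock {\em IEEE Transactions on Information Theory}, 64(11):6967--6978, 2018.

\bibitem{merhav}
N.~Merhav.
\newblock Refinements and generalizations of the Shannon lower bound via extensions
of the Kraft inequality.
\newblock arXiv:2512.11322, 2025.

\bibitem{orlitsky}
A.~Orlitsky.
\newblock Average-case interactive communication.
\newblock {\em IEEE Transactions on Information Theory}, 38(5):1534--1547, 1992.

\bibitem{pk}
B.~Phan and A.~Khisti.
\newblock Channel simulation and distributed compression with ensemble rejection
sampling.
\newblock arXiv:2510.05552, 2025.

\bibitem{shannon}
C.~E. Shannon.
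\newblock A mathematical theory of communication.
\newblock {\em Bell System Technical Journal}, 27:379--423, 623--656, 1948.

\bibitem{wz}
A.~Wyner and J.~Ziv.
\newblock The rate-distortion function for source coding with side information at
the decoder.
\newblock {\em IEEE Transactions on Information Theory}, 22(1):1--10, 1976.

\end{thebibliography}

\end{document}
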